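# A short proof of Taubes' compactness theorem for PSL(2;ℂ) connections on 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taubes extended Uhlenbeck's compactness theorem to sequences of PSL(2;ℂ) connections on a closed 3-manifold with $L^2$ bounds on curvature. This article proves his theorem by a direct, gauge invariant energy decay estimate.

Write a PSL(2;ℂ) connection as $A+i\mathfrak a$, with $A$ an SO(3) connection. A bound on its curvature does not bound $\mathfrak a$. Taubes [T1] showed that when $\mathfrak a$ diverges, its renormalization converges on the complement of a closed, nowhere dense set to a harmonic 1-form with values in a real line bundle. The hard part is to show that the norm of the limit is continuous, and that the curvature of $A$ stays bounded where this norm is positive. Both Taubes' proof and the shorter proof of Walpuski and Zhang [WZ] for flat connections do this by way of the monotonicity of a frequency function.

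The proof given here works instead with the Gram matrix $\langle \mathfrak a_i,\mathfrak a_j\rangle$. One integration by parts bounds the energy in a ball by the part of $\mathfrak a$ that is orthogonal to an arbitrary fixed direction. Comparing the Gram matrix with a harmonic function then gives a uniform Hölder estimate. There is no frequency monotonicity, no curvature scale and no blow-up argument, and no gauge is chosen until all of the estimates are in hand.

## 1. The compactness theorem

Section 1a states the theorem, and Section 1b explains a necessary correction to one clause of the statement in [T1]. Sections 1c and 1d describe earlier work and outline the proof. Section 1e lists the contents and the conventions.

### a) Theorem 1.1

The notation is set up in two parts.

*Part 1*: Let $M$ be a closed, connected Riemannian 3-manifold and let $P\to M$ be a principal SO(3) bundle. Put $\mathfrak g_P=P\times_{SO(3)}\mathfrak{su}(2)$. The invariant inner product on $\mathfrak{su}(2)$ is scaled so that the bracket is the cross product on $\mathbb R^3$; the scale has no effect on the theorem. A connection on $P\times_{SO(3)}PSL(2;\mathbb C)$ has the form $\mathbb A=A+i\mathfrak a$, where $A$ is a connection on $P$ and $\mathfrak a$ is a $\mathfrak g_P$-valued 1-form. Both are taken to be smooth. Set

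$$\mathfrak F(\mathbb A)=\int_M\big(|F_A-\mathfrak a\wedge\mathfrak a|^2+|d_A\mathfrak a|^2+|d_A^\dagger\mathfrak a|^2\big),\tag{1.1}$$

where $(\mathfrak a\wedge \mathfrak a)_{ij}=[\mathfrak a_i,\mathfrak a_j]$ and $d_A^\dagger$ is the formal adjoint of $d_A$.

*Part 2*: The Sobolev norms $L^p_k$ are defined using a fixed connection on $P$, and $\|\cdot\|_p$ is the $L^p$ norm on $M$. A *real line bundle* is one with structure group $\{\pm1\}$. A form with values in such a bundle is *harmonic* if it is closed and coclosed.

**Theorem 1.1** (Taubes): *Let $\{\mathbb A_n=A_n+i\mathfrak a_n\}$ be a sequence of connections with $\mathfrak F(\mathbb A_n)\le\Lambda$, and put $r_n=\|\mathfrak a_n\|_2$.*

- *If $\{r_n\}$ has a bounded subsequence, then, along a subsequence, there are automorphisms $g_n$ of $P$ such that $g_n^*\mathbb A_n$ converges weakly in $L^2_1$ to an $L^2_1$ connection.*
- *If $r_n\to\infty$, then, along a subsequence, there are automorphisms $g_n$ of $P$, a closed, nowhere dense set $Z\subset M$, a real line bundle $\mathcal I\to M-Z$ and a harmonic $\mathcal I$-valued 1-form $\nu$ on $M-Z$ with the following properties.*

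  1) *The function $|\nu|$ extends to $M$ as a Hölder continuous $L^2_1$ function whose zero set is $Z$. Also, $|\nabla\nu|$ is square integrable on $M-Z$.*

  2) *The sequence $g_n^*A_n$ converges weakly in $L^2_{1;loc}$ on $M-Z$ to a connection $A$.*

  3) *The sequence $r_n^{-1}g_n^*\mathfrak a_n$ converges weakly in $L^2_{1;loc}$ on $M-Z$ to $\nu\sigma$, where $\sigma:\mathcal I\to\mathfrak g_P$ has unit length and is $A$-covariantly constant. The sequence $r_n^{-1}|\mathfrak a_n|$ converges to $|\nu|$ weakly in $L^2_1$ on $M$.*

  4) *There are smooth $\mathfrak g_P$-valued 1-forms $b_n$ such that $|b_n|$ converges to $|\nu|$ in a Hölder norm on $M$ and*
  $$\|\nabla_{A_n}(b_n-r_n^{-1}\mathfrak a_n)\|_2+r_n\|b_n-r_n^{-1}\mathfrak a_n\|_2\le\kappa\, r_n^{-1},$$
  *with $\kappa$ depending only on $M$ and $\Lambda$. If $\mathfrak F(\mathbb A_n)=0$, then $b_n=r_n^{-1}\mathfrak a_n$.*

This is Theorem 1.1a of [T1], with the correction that is explained next. Theorem 1.1b of [T1], on the fine structure of $Z$, is not proved in [T1]. It is quoted there from [T2], whose hypotheses are listed in (1.2) of [T1]. All of those hypotheses follow from Item 1), so Theorem 1.1b follows here by the same quotation. Nothing from [T2] is used below.

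### b) On uniform convergence

The statement in [T1] says that $r_n^{-1}|\mathfrak a_n|$ itself converges in $C^0$. This cannot hold under a bound on $\mathfrak F$ alone.

To see why, let $M$ be a flat torus of volume 1, let $A_n$ be the product connection, and fix a unit vector $\sigma\in\mathfrak{su}(2)$. Since $L^2_1$ does not embed in $C^0$, there are smooth functions $\beta_n$ with $L^2_1$ norm at most 1 and $\max\beta_n\ge n^2$. Put $\mathfrak a_n=(n+\beta_n)\,dx^1\,\sigma$. Then $\mathfrak F(\mathbb A_n)=\|d\beta_n\|_2^2\le1$ and $|r_n-n|\le1$, but $\sup r_n^{-1}|\mathfrak a_n|\to\infty$.

The pointwise arguments in [T1] are in fact made for a modified sequence, which obeys the same bound as that in Item 4); see Proposition 2.2 there. Item 4) is the corresponding form of the $C^0$ assertion. This is the only respect in which Theorem 1.1 departs from the printed conclusions.

### c) Earlier work

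Taubes smooths $r_n^{-1}\mathfrak a_n$ by a heat flow. He then studies it in a Coulomb gauge on the largest balls where the curvature is small, and he passes from these balls to larger ones with an approximately monotone version of Almgren's frequency function. A second frequency argument shows that $Z$ is nowhere dense. Haydys and Walpuski [HW] adapted and shortened this scheme for the Seiberg–Witten equations with multiple spinors. Walpuski and Zhang [WZ] gave an abstract version that recovers the case $\mathfrak F=0$ of Theorem 1.1. These two papers treat exact solutions, and both retain the frequency function. Parker [P] improved the convergence of exact solutions to $C^\infty_{loc}$.

The following ideas are borrowed.

- From [T1] come the use of the formula (2.2), the idea of modifying the sequence, and the identification of the limit in Section 4c. The stress tensor of Section 3b also appears in [T1], where it is defined for the limit and paired with the radial vector field.
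- The use of the second bullet of (2.4) to control curvature is as in [WZ].
- A Caccioppoli inequality for a tilt, followed by harmonic comparison, is the method of De Giorgi and Allard [A]. See [DHP] for this method in another gauge theory.
- The alternative in Section 3a, in which either a subharmonic quantity or the energy decays, is modeled on Uhlenbeck's treatment of degenerate elliptic systems [U1].
- Section 4b uses the standard patching argument of [DK], and Section 4d uses the Carleman estimate for Dirac operators from [BW] and [BMW].

What appears to be new is the inequality in Lemma 3.4 and the decay argument built on it.

### d) An overview of the proof

Section 2 replaces $r_n^{-1}\mathfrak a_n$ by the minimizer $b$ of a penalized version of $\mathfrak F$, and proves one integral bound for the second derivatives of $b$. Section 3 proves a Hölder bound for $|b|$ that is independent of $n$. It follows that $|b|$ is nearly constant on a ball of definite size about any point where it is not small. On such a ball, the second derivative bound controls the curvature. Section 4 then takes the limit.

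Apart from standard facts about Sobolev spaces, the Laplacian and bundles, the only outside input is the following theorem ([U2]; see also Theorem A in [W]).

**Uhlenbeck's Theorem**: *Let $K$ be a compact Riemannian 3-manifold, possibly with boundary. Let $\{A_n\}$ be connections on a principal SO(3) bundle over $K$ whose curvatures are bounded in $L^2$. Along a subsequence, there are $L^2_2$ automorphisms $h_n$ such that $\{h_n^*A_n\}$ is bounded in $L^2_1$.*

When the $A_n$ are smooth, the $h_n$ can be taken smooth by approximation.

### e) Table of contents and conventions

1. The compactness theorem
2. The modified sequence
3. Energy decay
4. The data $Z$, $\mathcal I$ and $\nu$

The symbol $c_0$ stands for a number greater than 1 that depends only on $M$ and $\Lambda$. It may grow from line to line. Indices refer to an orthonormal frame and are summed when repeated. When $A$ is fixed, $\nabla$ means $\nabla_A$, $F$ means $F_A$, and $\Delta=\nabla_i\nabla_i$. The ball of radius $\rho$ about a given point $p$ is $B_\rho$, and $[u]_\rho$ is the average of $u$ over $B_\rho$. Kato's inequality $|d|u||\le|\nabla u|$ is used without comment.

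## 2. The modified sequence

### a) The Bochner–Weitzenböck formula

If $u$ is a $\mathfrak g_P$-valued 1-form, then integration by parts gives

$$\|d_Au\|_2^2+\|d_A^\dagger u\|_2^2=\int_M\big(|\nabla u|^2+\mathrm{Ric}(u,u)+2\langle F,u\wedge u\rangle\big).\tag{2.1}$$

Thus, for any $r>0$,

$$\begin{aligned}&\|d_Au\|_2^2+\|d_A^\dagger u\|_2^2+r^{-2}\|F-r^2u\wedge u\|_2^2\\&\qquad=\int_M\big(|\nabla u|^2+r^2|u\wedge u|^2+r^{-2}|F|^2+\mathrm{Ric}(u,u)\big).\end{aligned}\tag{2.2}$$

***Proof of the first bullet of Theorem 1.1***: Pass to a subsequence with $r_n$ bounded. The $r=1$ case of (2.2) bounds $\|F_{A_n}\|_2$ and $\|\nabla_{A_n}\mathfrak a_n\|_2$. Uhlenbeck's theorem gives automorphisms $g_n$ with $g_n^*A_n$ bounded in $L^2_1$. Since $L^2_1\subset L^4$, the sequence $g_n^*\mathfrak a_n$ is also bounded in $L^2_1$. A subsequence therefore converges weakly. ∎

### b) The Gram matrix

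Given a $\mathfrak g_P$-valued 1-form $b$, put

$$T_{ij}=\langle b_i,b_j\rangle,\qquad w=\operatorname{tr}T=|b|^2,\qquad\mu=b\wedge b.$$

Let $N$ be half the gradient of the function $b\mapsto|b\wedge b|^2$. Because the bracket is the cross product,

$$|\mu_{ij}|^2=T_{ii}T_{jj}-T_{ij}^2\ \ \text{(no sum)},\qquad N_i=[b_j,[b_i,b_j]]=wb_i-T_{ij}b_j.\tag{2.3}$$

These formulas have two consequences:

- *The matrix $\langle N_i,b_j\rangle$ is symmetric and non-negative, and its trace is $2|\mu|^2$.*
- $w|\mu|^2\le4|N|^2$.

(2.4)

To check them, let $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ be the eigenvalues of $T$, so that $|\mu|^2=\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3$. The matrix in the first bullet is $wT-T^2$, whose eigenvalues are $\lambda_i(w-\lambda_i)$. For the second bullet, $\lambda_2$ and $\lambda_3$ are at most $\frac12w$, and so

$$|N|^2=\sum_i\lambda_i(w-\lambda_i)^2\ge\tfrac14w^2(\lambda_2+\lambda_3)\ge\tfrac14w|\mu|^2 .$$

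### c) Minimization

For the rest of Section 2 and all of Section 3, fix $r\ge1$ and a pair $(A,a)$ with $\|a\|_2=1$ and $\mathfrak F(A+ira)\le\Lambda$. The *energy density* of a 1-form $b$ is

$$\mathfrak e=|\nabla b|^2+2r^2|\mu|^2 .$$

**Proposition 2.1**: *There is a smooth $\mathfrak g_P$-valued 1-form $b$ with the properties listed below. It equals $a$ if $\mathfrak F(A+ira)=0$.*

- $r\|d_Ab\|_2+r\|d_A^\dagger b\|_2+\|F-r^2\mu\|_2+r^2\|b-a\|_2\le c_0$.
- $\Delta b=r^2N+f$ *with* $\|f\|_2\le c_0$.
- $\int_M\mathfrak e\le c_0$ *and* $\sup_M|b|\le c_0$.
- $\|\nabla(b-a)\|_2\le c_0r^{-1}$.

***Proof of Proposition 2.1***: The proof has three steps.

*Step 1*: Let $J(u)$ be the sum of $r^2\|u-a\|_2^2$ and either side of (2.2). The left side of (2.2) shows that a bound on $J$ bounds $\|u\|_2$, and the right side then bounds $\|\nabla u\|_2$. Since $L^2_1$ embeds compactly in $L^4$, the functional $J$ has a minimizer $b$ in $L^2_1$.

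Now $J(b)\le J(a)=r^{-2}\mathfrak F(A+ira)$. This gives the first bullet, and it gives $b=a$ when $\mathfrak F$ vanishes. With the right side of (2.2), it also bounds $\int_M\mathfrak e$.

The Euler–Lagrange equation, computed from the right side of (2.2), is $\Delta b=r^2N+f$ with $f=\mathrm{Ric}(b)+r^2(b-a)$. The first bullet bounds $\|f\|_2$. Since $b\in L^6$, the cubic term $N$ is in $L^2$. Hence $b\in L^2_2\subset C^0$, and elliptic bootstrapping shows that $b$ is smooth.

*Step 2*: The equation for $b$ and the first bullet of (2.4) imply that

$$\tfrac12\Delta w=\mathfrak e+\langle f,b\rangle\qquad\text{and}\qquad|\Delta T|\le c_0(\mathfrak e+|f||b|).\tag{2.5}$$

In particular $\Delta w\ge-2|f||b|$. The mean value inequality for subsolutions ([HL], Theorem 4.1) then says that

$$\sup\nolimits_{B_{\rho/2}}w\le c_0\big([w]_\rho+\rho^{1/2}\|f\|_2\sup\nolimits_M|b|\big)\quad\text{for }\rho\le c_0^{-1}.\tag{2.6}$$

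With $\rho$ fixed, this gives $\sup|b|^2\le c_0(1+\sup|b|)$. Thus $\sup|b|\le c_0$.

*Step 3*: Apply (2.1) to $u=b-a$. Since $|F|\le c_0r^2+|F-r^2\mu|$, the first bullet gives $\|\nabla u\|_2^2\le c_0(r^{-2}+\|u\|_4^2)$. Interpolation and Sobolev's inequality bound $c_0\|u\|_4^2$ by $\frac12\|\nabla u\|_2^2$ plus a multiple of $\|u\|_2^2$. This proves the last bullet. ∎

From here on, $b$ is the 1-form from Proposition 2.1.

### d) Second derivative bounds

The next lemma is used twice, once on very small balls in Section 3c and once to bound the curvature in Section 4a.

**Lemma 2.2**: *There is $\kappa>1$, depending only on $M$ and $\Lambda$, for which the following holds. Let $B$ be a ball, and let $\delta>0$ be an upper bound for the oscillation of $w$ on $B$. If $\chi:M\to[0,1]$ is smooth and supported in $B$, then*

$$\int\chi^2\big(|\nabla\nabla b|^2+r^2|\nabla\mu|^2+r^4w|\mu|^2\big)\le\kappa\Big(\delta\int\chi^2r^4|\mu|^2+\int|d\chi|^2\mathfrak e+\delta+\delta^{-1}\Big).$$

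***Proof of Lemma 2.2***: Let $X$ be the left side, and put

$$W=1+\int\chi^2r^4|\mu|^2,\qquad Y=1+\int|d\chi|^2\mathfrak e,\qquad I=\int\chi^2|\nabla b|^4 .$$

The proof has three steps.

*Step 1*: The Leibniz rule and the definition of $N$ give

$$\tfrac12\Delta|\mu|^2\ge|\nabla\mu|^2+\langle N,\Delta b\rangle-c_0|\mu||\nabla b|^2 .$$

Substitute $\Delta b=r^2N+f$, multiply by $r^2\chi^2$ and integrate by parts. The Cauchy–Schwarz inequality yields

$$\int\chi^2\big(r^2|\nabla\mu|^2+r^4|N|^2\big)\le c_0\big((WI)^{1/2}+Y\big).\tag{2.7}$$

*Step 2*: Define a vector field by $V_i=\langle\nabla_jb,\nabla_j\nabla_ib\rangle-\langle\nabla_ib,\Delta b\rangle$. Then

$$|\nabla\nabla b|^2=\operatorname{div}V+|\Delta b|^2+\tfrac12\sum_{i,j}\big|[\nabla_i,\nabla_j]b\big|^2-\langle\nabla_jb,[\nabla_i,\nabla_j]\nabla_ib\rangle .$$

The commutators are endomorphisms of norm at most $c_0(1+|F|)$. By (2.4) and the bound on $|b|$, the two middle terms on the right are at most

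$$c_0\big(r^4|N|^2+|f|^2+|F-r^2\mu|^2+1\big).$$

The last term is at most $c_0(1+|F|)|\nabla b|^2$, and $\|\chi(1+|F|)\|_2^2\le c_0W$. Multiply by $\chi^2$ and integrate, using $|V|\le c_0|\nabla b||\nabla\nabla b|$ for the divergence term. Together with (2.7) and (2.4), this gives

$$X\le c_0\big((WI)^{1/2}+Y\big).\tag{2.8}$$

*Step 3*: The function $u=\delta+\sup_Bw-w$ takes values in $[\delta,2\delta]$ on $B$. If $\psi$ is Lipschitz and supported in $B$, then integration by parts gives Picone's inequality

$$\int\psi^2u^{-1}(-\Delta u)=\int\big(2\psi u^{-1}\langle d\psi,du\rangle-\psi^2u^{-2}|du|^2\big)\le\int|d\psi|^2 .$$

Since $-\Delta u=2\mathfrak e+2\langle f,b\rangle$, it follows that

$$\int\psi^2\mathfrak e\le\delta\int|d\psi|^2+2\int|f||b|\psi^2 .$$

Take $\psi=\chi|\nabla b|$ to get $I\le2\delta(X+Y)+c_0I^{1/2}$. Hence $I\le c_0\delta(X+Y+\delta^{-1})$. Inserting this in (2.8) gives $X\le c_0(\delta W+Y+\delta^{-1})$. The lemma follows because $1\le\delta+\delta^{-1}$. ∎

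## 3. Energy decay

This section proves the central estimate.

**Proposition 3.1**: *There are $\kappa>1$ and $\alpha\in(0,1)$, depending only on $M$ and $\Lambda$, such that*

- $\int_{B_\rho}\mathfrak e\le\kappa\rho^{1+2\alpha}$ *for every ball of radius* $\rho\le\kappa^{-1}$.
- $\big||b|(p)-|b|(q)\big|\le\kappa\operatorname{dist}(p,q)^\alpha$ *for all* $p,q\in M$.

The second bullet follows from the first by Morrey's Dirichlet growth lemma, because $|d|b||^2\le\mathfrak e$. Section 3a deduces the first bullet from Lemma 3.3. Section 3b supplies the tools for that lemma, and Section 3c proves it.

### a) The functions m and E

Fix $p\in M$ and define

$$m(\rho)=\rho^{1/4}+[w]_\rho,\qquad E(\rho)=\rho^{1/4}+\rho^{-1}\int_{B_\rho}\mathfrak e .\tag{3.1}$$

The term $\rho^{1/4}$ is there to absorb errors of size $\rho^{1/2}$. These arise from the bound $\int_{B_\rho}|f|\le c_0\rho^{3/2}$.

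**Lemma 3.2**: *If $\rho\le c_0^{-1}$, then*

- $m(\rho)\le c_0$ *and* $\sup_{B_{\rho/2}}w\le c_0m(\rho)$.
- $m(2\rho)\ge m(\rho)+c_0^{-1}E(\rho)$.

***Proof of Lemma 3.2***: The first bullet follows from (2.6) and the bound on $|b|$.

For the second, let $t=\operatorname{dist}(p,\cdot)$. Define $k(t)$ to vanish for $t\ge2\rho$ and to obey

$$4\pi t^2k'(t)=(t/2\rho)^3-\min\{1,(t/\rho)^3\}\quad\text{for }t\le2\rho .$$

This is a $C^{1,1}$ function with $0\le k\le c_0\rho^{-1}$, and $k\ge c_0^{-1}\rho^{-1}$ on $B_\rho$. In Euclidean space, integration against $\Delta k$ gives the average over $B_{2\rho}$ minus the average over $B_\rho$. On $M$ one has $\Delta t=2/t+O(t)$, and volumes are Euclidean up to a factor $1+O(\rho^2)$. Therefore

$$[w]_{2\rho}-[w]_\rho\ge\int k\,\Delta w-c_0\rho^2\ge c_0^{-1}\rho^{-1}\int_{B_\rho}\mathfrak e-c_0\rho^{1/2},$$

where the last step uses (2.5). Add $(2^{1/4}-1)\rho^{1/4}$ to both sides and take $\rho$ small. ∎

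So $m$ decays when $E$ is not small relative to $m$. In the opposite case, $E$ decays.

**Lemma 3.3**: *There are $\varepsilon,\theta_*,\rho_*\in(0,\frac18]$, depending only on $M$ and $\Lambda$, for which the following holds. If $\rho\le\rho_*$ and $E(\rho)\le\varepsilon m(\rho)$, then $E(\theta\rho)\le\frac14E(\rho)$ for some $\theta\in[\theta_*,\frac18]$.*

This lemma is proved in Section 3c.

***Proof of Proposition 3.1***: Take $\rho_*$ small enough for Lemma 3.2 to apply, and put

$$\Phi(\rho)=\min\{E(\rho),\tfrac12\varepsilon m(2\rho)\}.$$

Fix $\rho\le\rho_*$. There are two cases.

*Case 1*: Suppose that $E(\rho)\le\varepsilon m(\rho)$. Then $\Phi(\rho)\ge\frac12E(\rho)$, because $m(2\rho)\ge m(\rho)$. Lemma 3.3 gives $\Phi(\theta\rho)\le E(\theta\rho)\le\frac12\Phi(\rho)$.

*Case 2*: Suppose that $E(\rho)>\varepsilon m(\rho)$. Lemma 3.2 gives $m(2\rho)\ge(1+c_0^{-1}\varepsilon)m(\rho)$. Hence

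$$\Phi(\tfrac12\rho)\le\tfrac12\varepsilon m(\rho)\le\min\big\{\tfrac12E(\rho),\ (1+c_0^{-1}\varepsilon)^{-1}\tfrac12\varepsilon m(2\rho)\big\}.$$

In both cases, $\Phi(\theta\rho)\le\lambda\Phi(\rho)$ for some $\theta\in[\theta_*,\frac12]$, where $\lambda\in[\frac12,1)$ depends only on $M$ and $\Lambda$. Iteration from $\rho_0=\rho_*$ gives radii $\rho_k$ with $\theta_*\le\rho_{k+1}/\rho_k\le\frac12$ and $\Phi(\rho_k)\le c_0\lambda^k$.

Define $\alpha$ by $\theta_*^{2\alpha}=\lambda$, so that $\lambda^k\le(\rho_k/\rho_*)^{2\alpha}$. Lemma 3.2 gives $E(\rho)\le c_0m(2\rho)$, and so $E\le c_0\varepsilon^{-1}\Phi$. Thus $E(\rho_k)\le c_0\rho_k^{2\alpha}$. If $\rho_{k+1}<\rho\le\rho_k$, then $\int_{B_\rho}\mathfrak e\le\rho_kE(\rho_k)\le c_0\rho^{1+2\alpha}$. ∎

### b) The stress tensor

Choose an orthonormal frame $\{e_1,e_2,e_3\}$ near $p$ by parallel transport along the geodesics from $p$. Its first and second covariant derivatives are bounded by $c_0$. Use it to view $T$ as a matrix valued function, and to view any $\xi\in\mathbb R^3$ as a vector field. If $|\xi|=1$, then $w-T(\xi,\xi)$ is the squared norm of the part of $b$ orthogonal to $\xi$. The next lemma says that this part alone controls the energy.

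**Lemma 3.4**: *If $\rho\le c_0^{-1}$ and $\xi\in\mathbb R^3$ is a unit vector, then*

$$\rho^{-1}\int_{B_\rho}\mathfrak e\le c_0\big([w-T(\xi,\xi)]_{2\rho}+\rho^{1/2}+r^{-1}\rho^{-1/2}\big).$$

***Proof of Lemma 3.4***: Rotate the frame by a constant matrix so that $\xi=e_1$. The tensor $Q_{ij}=T_{ij}-\frac12w\delta_{ij}$ obeys

$$\nabla_iQ_{ij}=\langle\nabla_ib_i,b_j\rangle+\langle b_i,\nabla_ib_j-\nabla_jb_i\rangle .$$

Hence $\|\operatorname{div}Q\|_2\le c_0r^{-1}$, by Proposition 2.1.

Let $\chi:M\to[0,1]$ equal 1 on $B_\rho$ and have support in $B_{2\rho}$, with $\rho|d\chi|+\rho^2|\nabla d\chi|\le c_0$. Write $\chi_i$ and $\chi_{ij}$ for the components of its gradient and its Hessian. Pair $Q$ with the derivative of the *reflected* gradient

$$V=\chi_1e_1-\chi_2e_2-\chi_3e_3 .$$

The terms with $T_{12}$ and $T_{13}$ cancel. Substituting $T_{11}=w-T_{22}-T_{33}$ in what remains gives

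$$Q_{ij}\nabla_iV_j=\tfrac12w\,\Delta\chi-(T_{22}+T_{33})\chi_{11}-\sum_{i,j\ge2}T_{ij}\chi_{ij}+O(|d\chi|).\tag{3.2}$$

The last term comes from the derivatives of the frame.

Now integrate (3.2). The integral of the left side is $-\int\langle\operatorname{div}Q,V\rangle$, which is $O(r^{-1}\rho^{1/2})$. By (2.5), the integral of $\frac12w\Delta\chi$ is $\int\chi\mathfrak e+O(\rho^{3/2})$. The two remaining terms with $T$ are at most $c_0\rho^{-2}(T_{22}+T_{33})$ in absolute value, because $T$ is non-negative. The last term contributes $O(\rho^2)$. Divide by $\rho$ to finish. ∎

The next lemma chooses $\xi$. It shows that the part of $b$ orthogonal to $\xi$ is controlled *quadratically* by the oscillation of $T$.

**Lemma 3.5**: *Let $S$ be a non-negative symmetric matrix, and let $\xi$ be a unit eigenvector for its largest eigenvalue. Then, at each point,*

$$(\operatorname{tr}S)\,\big(w-T(\xi,\xi)\big)\le48\big(|T-S|^2+|\mu|^2\big).$$

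***Proof of Lemma 3.5***: Take $\xi=e_1$ and put $s=\operatorname{tr}S$. Then $S_{11}\ge\frac13s$ and $S_{12}=S_{13}=0$. By (2.3),

$$T_{11}(T_{22}+T_{33})=T_{12}^2+T_{13}^2+|\mu_{12}|^2+|\mu_{13}|^2\le|T-S|^2+|\mu|^2 .$$

This suffices if $T_{11}\ge\frac16s$. Otherwise $s\le6|T-S|$, and so $w\le s+\sqrt3\,|T-S|\le8|T-S|$. Then $sw\le48|T-S|^2$. ∎

The oscillation of $T$ is estimated by harmonic comparison.

**Lemma 3.6**: *If $\rho\le c_0^{-1}$, $\rho'\le\frac12\rho$ and $u$ is smooth on the closure of $B_\rho$, then*

$$\big[\,|u-[u]_{\rho'}|^2\,\big]_{\rho'}\le c_0\,\rho'^{\,2}\,[\,|du|^2\,]_\rho+c_0\,\rho\,\rho'^{-3}\Big(\int_{B_\rho}|\Delta u|\Big)^2 .$$

***Proof of Lemma 3.6***: Let $h$ be the harmonic function on $B_\rho$ with the boundary values of $u$. The interior gradient estimate and Dirichlet's principle give

$$\sup\nolimits_{B_{\rho/2}}|dh|^2\le c_0[|dh|^2]_\rho\le c_0[|du|^2]_\rho .$$

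The Dirichlet Green's function of $B_\rho$ with pole $q$ is at most $c_0\operatorname{dist}(q,\cdot)^{-1}$, so its $L^2$ norm is at most $c_0\rho^{1/2}$. Hence the $L^2$ norm of $u-h$ on $B_\rho$ is at most $c_0\rho^{1/2}\int_{B_\rho}|\Delta u|$. These two bounds control the mean square of $u-h(p)$ on $B_{\rho'}$, which is at least that of $u-[u]_{\rho'}$. ∎

### c) Proof of Lemma 3.3

Abbreviate $E=E(\rho)$ and $m=m(\rho)$, so that

$$\rho^{1/4}\le E\le\varepsilon m .$$

Let $\theta\in(0,\frac18]$ and $R\ge1$ be parameters. In this subsection, $c_0$ is independent of $\theta$, $\varepsilon$ and $R$. The proof has two parts, according to the size of $r^2\rho^2m$.

*Part 1*: Suppose that $r^2\rho^2m\ge R$. Let $S$ be the matrix $[T]_{2\theta\rho}$. There are three steps.

*Step 1*: Since $|dw|\le2w^{1/2}\mathfrak e^{1/2}$, Poincaré's inequality on $B_\rho$ gives

$$\big|\operatorname{tr}S-[w]_\rho\big|\le c_0\theta^{-3}\rho\,[|dw|]_\rho\le c_0\theta^{-3}(mE)^{1/2}\le c_0\theta^{-3}\varepsilon^{1/2}m .$$

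Also $[w]_\rho\ge(1-\varepsilon)m$. Therefore

$$\operatorname{tr}S\ge\tfrac12m\quad\text{if }\varepsilon\le c_0^{-1}\theta^6 .\tag{3.3}$$

*Step 2*: By (2.5) and the bounds on the frame, the entries of $T$, as scalar functions, obey

$$|dT_{ij}|^2\le c_0w(\mathfrak e+1),\qquad|\Delta T_{ij}|\le c_0(\mathfrak e+|f|+1).$$

Since $w\le c_0m$ on $B_{\rho/2}$, it follows that $\rho^2[|dT_{ij}|^2]_{\rho/2}\le c_0mE$ and $\int_{B_{\rho/2}}|\Delta T_{ij}|\le c_0\rho E$. Lemma 3.6, with radii $\frac12\rho$ and $2\theta\rho$, gives

$$[|T-S|^2]_{2\theta\rho}\le c_0(\theta^2mE+\theta^{-3}E^2)\le c_0(\theta^2+\theta^{-3}\varepsilon)\,mE .\tag{3.4}$$

Since $2r^2|\mu|^2\le\mathfrak e$, one also has

$$[|\mu|^2]_{2\theta\rho}\le c_0\theta^{-3}(r\rho)^{-2}E\le c_0\theta^{-3}R^{-1}mE .\tag{3.5}$$

*Step 3*: Let $\xi$ be as in Lemma 3.5. That lemma and (3.3)–(3.5) give

$$[w-T(\xi,\xi)]_{2\theta\rho}\le c_0\big(\theta^2+\theta^{-3}\varepsilon+\theta^{-3}R^{-1}\big)E .$$

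Apply Lemma 3.4 with radius $\theta\rho$. Its error terms obey

$$(\theta\rho)^{1/2}\le(\theta\rho)^{1/4}\le\theta^{1/4}E,\qquad r^{-1}(\theta\rho)^{-1/2}=\theta^{-1/2}\rho^{1/2}(r\rho)^{-1}\le c_0\theta^{-1/2}R^{-1/2}E ,$$

where the last inequality uses $m\le c_0$. The result is

$$E(\theta\rho)\le c_0\big(\theta^{1/4}+\theta^{-3}\varepsilon+\theta^{-3}R^{-1/2}\big)E .$$

Choose $\theta=\theta_1$ so that the first term is at most $\frac18E$. Then choose $\varepsilon$ small and $R$ large, so that (3.3) holds and the other two terms sum to at most $\frac18E$.

*Part 2*: Suppose that $r^2\rho^2m<R$, with $R$ as just chosen. Apply Lemma 2.2 on $B_{\rho/2}$ with $\delta=c_0m$, as Lemma 3.2 permits. Take $\chi=1$ on $B_{\rho/4}$, with $|d\chi|\le c_0\rho^{-1}$. The terms on the right side of that lemma obey

$$\delta\int\chi^2r^4|\mu|^2\le c_0mr^2\rho E\le c_0R\rho^{-1}E,\qquad\int|d\chi|^2\mathfrak e\le c_0\rho^{-1}E,$$

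and $\delta+\delta^{-1}\le c_0\rho^{-1/4}\le c_0\rho^{-1}E$.

The function $\mathfrak e^{1/2}$ is the norm of the pair $(\nabla b,\sqrt2\,r\mu)$. Lemma 2.2 and Sobolev's inequality therefore give

$$\|\chi\mathfrak e^{1/2}\|_6^2\le c_0\|d(\chi\mathfrak e^{1/2})\|_2^2\le c_0R\rho^{-1}E .$$

By Hölder's inequality, $\int_{B_{\theta\rho}}\mathfrak e\le c_0(\theta\rho)^2R\rho^{-1}E$. Thus

$$E(\theta\rho)\le(\theta^{1/4}+c_0R\theta)E .$$

Choose $\theta=\theta_2$ so that this is at most $\frac14E$.

The lemma holds with $\theta_*=\min\{\theta_1,\theta_2\}$ and with $\rho_*$ small enough for Lemmas 3.2, 3.4 and 3.6. ∎

## 4. The data Z, 𝓘 and ν

This section proves the second bullet of Theorem 1.1. Discard the terms with $r_n<1$, and let $b_n$ be the 1-form that Proposition 2.1 assigns to $r=r_n$ and $(A,a)=(A_n,r_n^{-1}\mathfrak a_n)$. Subsequences are renumbered without comment.

By Proposition 3.1 and the Arzelà–Ascoli theorem, a subsequence of $\{|b_n|\}$ converges in $C^{0,\alpha/2}$ to a function $\mathrm v\in C^{0,\alpha}(M)$. By Proposition 2.1, the sequence $r_n^{-1}|\mathfrak a_n|$ is bounded in $L^2_1$ and converges to $\mathrm v$ in $L^2$. So $\mathrm v$ is its weak $L^2_1$ limit, and $\|\mathrm v\|_2=1$. Define $Z$ to be the closed set $\mathrm v^{-1}(0)$.

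### a) Curvature bounds

**Lemma 4.1**: *The sequences $\{F_{A_n}\}$ and $\{\nabla_{A_n}\nabla_{A_n}b_n\}$ are bounded in $L^2$ on each compact subset of $M-Z$.*

***Proof of Lemma 4.1***: Fix $p\in M-Z$. Put $\eta=\mathrm v(p)^2$ and $\delta=\eta/(4\kappa)$, with $\kappa$ from Lemma 2.2. By Proposition 3.1, there is a ball $B$ about $p$ such that, for all large $n$, the function $|b_n|^2$ is at least $\frac12\eta$ on $B$ and has oscillation at most $\delta$ there.

Apply Lemma 2.2 with a fixed $\chi$ that equals 1 near $p$. Write $\mu_n=b_n\wedge b_n$. The left side contains at least $\frac12\eta\int\chi^2r_n^4|\mu_n|^2$, whereas the first term on the right is $\frac14\eta\int\chi^2r_n^4|\mu_n|^2$. The other terms on the right are bounded independently of $n$. So $r_n^2\mu_n$ and $\nabla_{A_n}\nabla_{A_n}b_n$ are bounded in $L^2$ near $p$. Finally, $\|F_{A_n}-r_n^2\mu_n\|_2\le c_0$. ∎

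### b) The automorphisms

Theorem 1.1 asks for automorphisms that are defined on all of $M$.

**Lemma 4.2**: *Along a subsequence, there are smooth automorphisms $g_n$ of $P$ such that $\{g_n^*A_n\}$ is bounded in $L^2_1$ on each compact subset of $M-Z$.*

***Proof of Lemma 4.2***: Exhaust $M-Z$ by compact, smoothly bounded domains $K_1,K_2,\dots$, each in the interior of the next. Call a sequence of automorphisms *good on* $K$ if it pulls $\{A_n\}$ back to a sequence that is bounded in $L^2_1(K)$. There are two steps.

*Step 1*: By Lemma 4.1 and Uhlenbeck's theorem, any subsequence has a further subsequence with smooth automorphisms $h_n$ of $P|_{K_j}$ that are good on $K_j$. The obstruction to lifting $h_n$ to a section of $P\times_{Ad}SU(2)$ lies in the finite group $H^1(K_j;\mathbb Z/2)$, and it is additive under composition. Pass to a subsequence on which it is constant. Then $\{h_nh_1^{-1}\}$ is good on $K_j$ and its members lift. The lifts extend over $M$, because $SU(2)$ is 2-connected and $M$ has dimension 3. So there are automorphisms over all of $M$ that are good on $K_j$.

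*Step 2*: Suppose that $\{g_n\}$ is good on $K_j$, with $j\ge2$. Use Step 1 to find $\{g_n'\}$, along a subsequence, that is good on $K_{j+1}$. The automorphism $u_n=g_n^{-1}g_n'$ relates two connections that are bounded in $L^2_1(K_j)$, so $\{u_n\}$ is bounded in $L^2_2(K_j)$. A subsequence therefore converges uniformly on $K_j$.

After dropping finitely many terms, $u_nu_1^{-1}=\exp\xi_n$ on $K_j$, with $\xi_n$ smooth and bounded in $L^2_2$. Let $\chi$ equal 1 on $K_{j-1}$ and have support in the interior of $K_j$. The sequence $g_n'u_1^{-1}\exp(-\chi\xi_n)$ is good on $K_{j+1}$, and it agrees with $g_n$ on $K_{j-1}$. Induction on $j$ and a diagonal subsequence complete the proof. ∎

### c) The construction of 𝓘 and ν

There are two parts.

*Part 1*: Along a subsequence, $g_n^*A_n$ converges weakly in $L^2_{1;loc}$ on $M-Z$ to a connection $A$. By Lemma 4.1 and Sobolev's inequality, $|\nabla_{A_n}b_n|$ is bounded in $L^6_{loc}$. So is the difference between $g_n^*A_n$ and a fixed connection. Hence $g_n^*b_n$ is bounded in $L^6_{1;loc}$. A subsequence converges weakly in this space, and locally uniformly, to a limit $b$ with $|b|=\mathrm v$.

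By Proposition 2.1, $g_n^*(b_n-r_n^{-1}\mathfrak a_n)$ tends to zero in $L^2_{1;loc}$. So $b$ is also the weak $L^2_{1;loc}$ limit of $r_n^{-1}g_n^*\mathfrak a_n$. The same proposition gives, in the limit,

$$d_Ab=0,\qquad d_A^\dagger b=0,\qquad b\wedge b=0,\qquad\int_{M-Z}|\nabla_Ab|^2\le c_0 .\tag{4.1}$$

*Part 2*: Commuting elements of $\mathfrak{su}(2)$ are proportional. So the image of $b:TM\to\mathfrak g_P$ is a line at each point of $M-Z$. These lines form a real line bundle $\mathcal I$; let $\sigma$ be its inclusion in $\mathfrak g_P$.

Locally, $\sigma$ is represented by the unit length $L^6_1$ section $b(e)/|b(e)|$, for a suitable smooth vector field $e$. Then $b=\nu\sigma$, where $\nu$ is an $\mathcal I$-valued 1-form with $|\nu|=\mathrm v$. Since $\nabla_A\sigma$ is orthogonal to $\sigma$, the first two equations in (4.1) split into

$$d\nu=0,\qquad d^\dagger\nu=0,\qquad\nu\wedge\nabla_A\sigma=0,\qquad\nu_i\nabla_{A,i}\sigma=0 .$$

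The first two say that $\nu$ is harmonic, and hence smooth. As $\nu$ is nowhere zero on $M-Z$, the last two say that $\nabla_A\sigma=0$. It follows that $|\nabla\nu|=|\nabla_Ab|$, which is square integrable.

This proves Items 1)–4) of Theorem 1.1. It remains to show that $Z$ has empty interior.

### d) Unique continuation

Let $\rho_1$ be half the injectivity radius of $M$.

**Lemma 4.3**: *If $Z$ contains a ball of radius $s\in(0,\rho_1)$, then it contains a strictly larger concentric ball.*

It follows from this lemma that $Z$ contains the ball of radius $\rho_1$ about each of its interior points. The interior of $Z$ is thus both open and closed. It is not all of $M$, because $\|\mathrm v\|_2=1$. Since $M$ is connected, the interior is empty. So the proof of Lemma 4.3 completes the proof of Theorem 1.1.

***Proof of Lemma 4.3***: Let $t$ be the distance to the center of the ball and let $\mathrm n=\nabla t$. Given $h\in(0,\frac14s)$, let $U$ be the shell where $s-h<t<s+2h$. Given $\tau\ge1$, put $\varphi=\tau(s+2h-t)^2$. In this proof, $C$ depends only on $M$ and $s$. There are three steps.

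*Step 1*: Write the Dirac operator on forms as $\mathcal D=d+d^\dagger=\gamma(e_i)\nabla_i$, where $\gamma$ is Clifford multiplication. Using a local frame with $e_1=\mathrm n$,

$$-\gamma(\mathrm n)\mathcal D=\nabla_{\mathrm n}-\sum_{i=2,3}\gamma(\mathrm n)\gamma(e_i)\nabla_i .$$

The endomorphisms $\gamma(\mathrm n)\gamma(e_i)$ are skew. So this operator differs by an endomorphism of norm at most $C$ from $\mathcal N+\mathcal B$, where

- $\mathcal N=\nabla_{\mathrm n}+\frac12\operatorname{div}\mathrm n$ is formally skew-adjoint.
- $\mathcal B$ is formally self-adjoint, has order one, and commutes with functions of $t$.

Because $\mathcal N$ has scalar symbol, $[\mathcal B,\mathcal N]$ has order one, with coefficients bounded by $C$. All of these operators act on $\mathcal I$-valued forms over $U-Z$ with the same bounds, since the transition functions of $\mathcal I$ are locally constant.

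*Step 2*: Let $\psi$ be a smooth $\mathcal I$-valued form with compact support in $U-Z$. Put $v=e^\varphi\psi$ and $D=\|e^\varphi\mathcal D\psi\|_2$. Then $\mathcal Nv+(\mathcal B-\varphi')v$ has $L^2$ norm at most $D+C\|v\|_2$. The square of this norm is at least

$$2\int\langle\mathcal Nv,(\mathcal B-\varphi')v\rangle=\int\big(\varphi''|v|^2+\langle[\mathcal B,\mathcal N]v,v\rangle\big)\ge2\tau\|v\|_2^2-C(\|\nabla v\|_2+\|v\|_2)\|v\|_2 .$$

The Weitzenböck formula for $\mathcal D$ and the bound $|\varphi'|\le6\tau h$ give

$$\|\nabla v\|_2\le\|\mathcal Dv\|_2+C\|v\|_2\le D+(6\tau h+C)\|v\|_2 .$$

Therefore $2\tau\|v\|_2^2\le CD^2+C(1+\tau h)\|v\|_2^2$. Fix $h$ sufficiently small. Then, for all large $\tau$,

$$\tau\|e^\varphi\psi\|_2^2\le C\|e^\varphi\mathcal D\psi\|_2^2 .\tag{4.2}$$

*Step 3*: Let $\chi(t)$ be a cutoff function that equals 1 for $t\le s+h$ and 0 for $t\ge s+\frac32h$. Let $\zeta$ be a cutoff function that equals 0 on $[0,1]$ and 1 on $[2,\infty)$. The function $|\nu|$ is continuous on $M$ and vanishes on $Z$, and $Z$ contains the set where $t\le s$. So for each $\delta>0$, the form $\psi=\chi\,\zeta(|\nu|/\delta)\,\nu$ has compact support in $U-Z$.

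Since $\mathcal D\nu=0$,

$$|\mathcal D\psi|\le|d\chi||\nu|+C|\nabla\nu|\,\mathbf 1_{\{0<|\nu|\le2\delta\}} .$$

The last term tends to zero in $L^2$ as $\delta\to0$, because $|\nabla\nu|$ is square integrable. Take this limit in (4.2). The weight $\varphi$ is at least $\tau h^2$ where $t\le s+h$, and at most $\tau h^2$ on the support of $d\chi$. Hence

$$\tau\int_{\{t\le s+h\}}|\nu|^2\le C\int_M|d\chi|^2|\nu|^2 .$$

Letting $\tau\to\infty$ shows that $Z$ contains the ball of radius $s+h$. ∎
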